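\documentclass{amsart}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmmain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title[Ancient solutions of the planar affine normal flow]
{An elementary classification of compact convex ancient solutions of the planar affine normal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Ivaki that every compact convex ancient solution of the planar affine normal flow is a contracting ellipse. Beyond calculus, the proof uses only the inequalities of Wirtinger and Cauchy--Schwarz.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mathcal{K}$ be the class of convex bodies in $\mathbb{R}^2$ that are smooth and strictly convex, in the usual sense that the boundary has positive curvature $\kappa$. For $K\in\mathcal{K}$, let $\gamma(\theta)$ be the point of $\partial K$ at which the outer unit normal is $z=(\cos\theta,\sin\theta)\in\mathbb{S}^1$. All quantities on $\partial K$ will be regarded as functions of $\theta$. The support function $h=\langle\gamma,z\rangle$ and the radius of curvature $\fr=1/\kappa$ satisfy
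\[
\fr=h_{\theta\theta}+h,\qquad \gamma_\theta=\fr\,(-\sin\theta,\cos\theta).
\]
In particular, $\fr$ determines $K$ up to translation.

A smooth family $\{K_t\}\subset\mathcal{K}$ solves the \emph{affine normal flow} if its boundary moves inwards with normal speed $\kappa^{1/3}$. In terms of the support function, this reads
\begin{equation}\label{e: flow}
\partial_t h=-v,\qquad v:=\kappa^{1/3}=\fr^{-1/3}.
\end{equation}
The solution is \emph{ancient} if it is defined for all $t$ in an interval $(-\infty,T)$.

By the work of Sapiro and Tannenbaum \cite{ST} and Andrews \cite{A96,A00}, the flow shrinks a convex body to a point, and the shape becomes elliptical in the limit. Loftin and Tsui \cite{LT} showed that compact convex ancient solutions in $\mathbb{R}^n$, $n\geq3$, are ellipsoids. Their argument rests on the cubic form and does not apply to curves. The planar case was settled by Chen \cite{Chen} and by Ivaki \cite{Iv}; see also \cite{Iv2} for origin-symmetric solutions.

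\begin{thmmain}
Every compact convex ancient solution $\{K_t\}_{t<T}$ of \eqref{e: flow} is a contracting ellipse. That is,
\[K_t=p+(T_*-t)^{3/4}E\]
for some point $p$, some time $T_*\geq T$ and some origin-centered ellipse $E$.
\end{thmmain}

The proofs in \cite{Chen,Iv} normalize $K_t$ by John's lemma and extract a limit as $t\to-\infty$. Chen's two proofs then start the flow from the limit body, which is not known to be smooth. They use the forward convergence theorem, the affine isoperimetric inequality with its equality case, and either convexity of the arrival time or Schauder estimates. (The second proof works in every dimension.) Ivaki uses the Harnack estimate to control the affine support function, identifies the limit by a theorem of Petty, and also appeals to forward convergence.

The proof below needs none of these results and takes no limit of curves. It follows two numbers: the affine perimeter $\Omega$ and the deficit $\delta=4\pi^2-\Omega\int\mu\,d\fs$, where $\mu$ is the affine curvature and $\fs$ is the affine arc-length. We show that on an ancient solution
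\[
\delta\geq0,\qquad \frac{d\delta}{dt}\leq-\frac{2}{3\pi^4}\,\frac{\delta^2}{\Omega^2},\qquad \Omega^2=O(|t|)\ \text{ as } t\to-\infty.
\]
A positive $\delta$ would therefore blow up in finite backward time. So $\delta\equiv0$, and this forces $\mu$ to be constant on each curve.

The monotonicity and the sign of $\delta$ (Lemmas \ref{lem: evolution} and \ref{lem: upper}) are known from work on the forward problem; see \cite{ST} and Ni and Zhu \cite{NZ1,NZ2}. The sign is also a special case of \cite[Theorem 1]{CHLYZ}. We prove both facts here. The idea that a bounded monotone quantity has an infinite amount of logarithmic time in which to dissipate is used in \cite{Iv}, for the $2$-affine perimeter. What we add is Lemma \ref{lem: lower}, which bounds $\delta$ by its own dissipation and so turns that idea into a closed differential inequality.

\section{Wirtinger's inequality}
The following classical inequality is immediate from Parseval's identity; see \cite[Theorem 258]{HLP}.
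\begin{proposition}\label{prop: W}
If $f$ is a smooth $\ell$-periodic function with $\int_0^\ell f=0$, then
\[\int_0^\ell f^2\leq\frac{\ell^2}{4\pi^2}\int_0^\ell (f')^2.\]
\end{proposition}
We apply it once in the variable $\theta$ and once in the variable $\fs$. The first application gives a standard form of Minkowski's mixed area inequality.
\begin{corollary}\label{cor: M}
Let $K\in\mathcal{K}$. If $u$ is smooth on $\mathbb{S}^1$ and $\int_{\mathbb{S}^1}u\,\fr\,d\theta=0$, then
$\int_{\mathbb{S}^1}u(u_{\theta\theta}+u)\,d\theta\leq0$.
\end{corollary}
\begin{proof}
Translate $K$ so that $h>0$. The symmetric bilinear form $Q(u,w)=\int_{\mathbb{S}^1} u(w_{\theta\theta}+w)\,d\theta$ satisfies $Q(u,h)=0$ and $Q(h,h)>0$. Choose $c\in\mathbb{R}$ with $\int_{\mathbb{S}^1}(u-ch)\,d\theta=0$. By Proposition \ref{prop: W},
\[0\geq Q(u-ch,u-ch)=Q(u,u)+c^2Q(h,h)\geq Q(u,u).\qedhere\]
\end{proof}

\section{Affine differential quantities}
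The affine arc-length element and the affine curvature of $K\in\mathcal{K}$ are
\[
d\fs:=v^{-2}d\theta,\qquad \mu:=v^3(v_{\theta\theta}+v).
\]
With all integrals taken once around the curve, put
\[
\Omega:=\int d\fs,\qquad \bar\mu:=\frac1\Omega\int\mu\,d\fs,\qquad J:=\Omega\int\mu\,d\fs=\Omega^2\bar\mu.
\]
Since $\partial_\fs=v^2\partial_\theta$, every smooth function $f$ on the curve satisfies $f_{\fs\fs}=v^4f_{\theta\theta}+2v^3v_\theta f_\theta$, and hence
\begin{equation}\label{e: conj}
f_{\fs\fs}+\mu f=v^3\big((vf)_{\theta\theta}+vf\big).
\end{equation}
Applying this to the components of $\gamma_\fs=v^{-1}(-\sin\theta,\cos\theta)$ gives the familiar equation
\begin{equation}\label{e: Frenet}
\gamma_{\fs\fs\fs}+\mu\gamma_\fs=0.
\end{equation}

\begin{lemma}\label{lem: evolution}
Along the flow \eqref{e: flow},
\[
\partial_t\fr=-\mu\fr,\qquad
\frac{d}{dt}\Omega^2=-\frac43J,\qquad
\frac{d}{dt}J=\frac23\,\Omega\int(\mu-\bar\mu)^2d\fs.
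\]
\end{lemma}
\begin{proof}
At fixed $\theta$ we have $\partial_t\fr=-(v_{\theta\theta}+v)=-\mu\fr$, so $\partial_tv=\frac13\mu v$. Therefore
\[
\frac{d}{dt}\Omega=\frac{d}{dt}\int v^{-2}d\theta=-\frac23\int\mu\,d\fs
\]
and, integrating by parts,
\[
\frac{d}{dt}\int\mu\,d\fs=\frac{d}{dt}\int v(v_{\theta\theta}+v)\,d\theta
=2\int(\partial_tv)(v_{\theta\theta}+v)\,d\theta=\frac23\int\mu^2d\fs.
\]
Now use the product rule and the identity
$\Omega\int\mu^2d\fs-\left(\int\mu\,d\fs\right)^2=\Omega\int(\mu-\bar\mu)^2d\fs$.
\end{proof}

The next two lemmas concern a single body and do not involve the flow.

\begin{lemma}\label{lem: upper}
Every $K\in\mathcal{K}$ satisfies $J\leq4\pi^2$.
\end{lemma}
\begin{proof}
If $\int f\,d\fs=0$, then $u=vf$ satisfies $\int u\,\fr\,d\theta=0$. By \eqref{e: conj} and Corollary \ref{cor: M},
\[
\int(\mu f^2-f_\fs^2)\,d\fs=\int f(f_{\fs\fs}+\mu f)\,d\fs=\int u(u_{\theta\theta}+u)\,d\theta\leq0.
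\]
(This is the mean-zero case of the affine Wirtinger inequality of Andrews \cite[Lemma 6]{A99}.) Take $f=\cos(2\pi\fs/\Omega)$ and $f=\sin(2\pi\fs/\Omega)$ and add the two inequalities. The result is $\int\mu\,d\fs\leq4\pi^2/\Omega$.
\end{proof}

\begin{lemma}\label{lem: lower}
If $K\in\mathcal{K}$ and $J\geq0$, then
\[
(4\pi^2-J)^2\leq\pi^4\,\Omega^3\int(\mu-\bar\mu)^2d\fs.
\]
\end{lemma}
\begin{proof}
Let $y=v^{-1}\cos\theta$ and $D=\int y_\fs^2\,d\fs>0$. As $y$ is a component of $\gamma_\fs$, we have $\int y\,d\fs=0$, and $y_{\fs\fs}=-\mu y$ by \eqref{e: Frenet}. Integrating along both arcs from a zero of $y$ to a maximum point of $|y|$, we find
\[2\max|y|\leq\int|y_\fs|\,d\fs\leq(\Omega D)^{1/2}.\]
Since $\bar\mu\geq0$, this bound and Proposition \ref{prop: W} with $\ell=\Omega$ give
\[
D=\int\mu y^2d\fs=\bar\mu\int y^2d\fs+\int(\mu-\bar\mu)y^2d\fs
\leq\frac{J}{4\pi^2}D+\frac{\Omega D}{4}\int|\mu-\bar\mu|\,d\fs.
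\]
Dividing by $D$ and recalling Lemma \ref{lem: upper}, we obtain
\[0\leq4\pi^2-J\leq\pi^2\,\Omega\int|\mu-\bar\mu|\,d\fs.\]
Square this and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of the main theorem}
\begin{proof}
By Lemma \ref{lem: evolution}, $J$ is non-decreasing, so $\Omega^2$ is concave in $t$. A positive concave function on $(-\infty,T)$ is non-increasing, and thus $J\geq0$ at all times. Put $\delta=4\pi^2-J$. Lemmas \ref{lem: evolution}, \ref{lem: upper} and \ref{lem: lower} now give
\[
\delta\geq0,\qquad
\frac{d\delta}{dt}\leq-\frac{2}{3\pi^4}\,\frac{\delta^2}{\Omega^2},\qquad
\frac{d}{dt}\Omega^2\geq-\frac{16\pi^2}{3}.
\]
Suppose that $\delta(t_0)>0$ for some $t_0<T$. Then $\delta>0$ on $(-\infty,t_0]$, and on this interval
\[
\frac{d}{dt}\frac1\delta\geq\frac{2}{3\pi^4\,\Omega^2(t)}
\geq\frac{2}{3\pi^4}\cdot\frac{1}{\Omega^2(t_0)+\frac{16\pi^2}{3}(t_0-t)}.
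\]
The integral of the left-hand side over $[t_1,t_0]$ is less than $1/\delta(t_0)$, whereas that of the right-hand side tends to infinity as $t_1\to-\infty$. This contradiction shows that $J\equiv4\pi^2$.

Since $dJ/dt=0$, Lemma \ref{lem: evolution} yields $\mu\equiv\bar\mu=(2\pi/\Omega)^2$ at each time. Solving \eqref{e: Frenet}, we get
\[\gamma=p+a\cos(2\pi\fs/\Omega)+b\sin(2\pi\fs/\Omega)\]
with vectors $p,a,b$ depending only on $t$. Hence $K_t$ is an ellipse with center $p(t)$.

It remains to see how these ellipses move. By central symmetry, the quantity $2\langle p,z\rangle=h(\theta,t)-h(\theta+\pi,t)$ has time derivative $v(\theta+\pi,t)-v(\theta,t)=0$, so $p$ is fixed. By Lemma \ref{lem: evolution}, $\Omega^2=\frac{16\pi^2}{3}(T_*-t)$ for some $T_*\geq T$, and then $\partial_t\fr=-\frac{3}{4(T_*-t)}\fr$. Thus the origin-centered ellipse $E=(T_*-t)^{-3/4}(K_t-p)$ has a radius of curvature independent of $t$, and so $E$ itself is independent of $t$.
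\end{proof}

\end{document}
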